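\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cox}{\hfill\rule{6pt}{6pt}\par\medskip}
\newcommand{\Proof}{\noindent{\sf Proof.} }

\title{Undecidability of stability for a growth process\\ with neighbourhood interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles are deposited one at a time on a finite set of sites. A site is chosen with probability proportional to $\beta^u$, where $u$ is the number of particles already present in its neighbourhood. The growth is stable if the differences of heights form an ergodic Markov chain. We prove that, for every $0<\beta<1$, no algorithm can tell from the neighbourhoods whether the growth is stable. For rational $\beta$ we find the exact complexity of the problem: it is $\Sigma^0_2$-complete. In particular, neither stability nor instability can always be certified.
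\end{abstract}

\noindent{\bf Keywords:} cooperative sequential adsorption, growth, interacting urns, ergodicity, Lyapunov function, undecidability.

\noindent{\bf Subject classification:} primary 60J10, 03D35; secondary 60K35.

\section{Introduction}

\subsection{The model and earlier results}

Take sites $1,\dots,N+1$ and give each site $i$ a set of sites $U_i\ni i$, its neighbourhood. We call the list $(U_1,\dots,U_{N+1})$ a {\em system of neighbourhoods}. Particles arrive one at a time and never leave. Denote by $\xi_i(t)$ the height of the pile at site $i$ at time $t\in\Z_+$. For a parameter $\beta>0$, the next particle lands at $i$ with probability
$$
\frac{\beta^{u_i(t)}}{\sum_{j=1}^{N+1}\beta^{u_j(t)}},\qquad u_i(t)=\sum_{j\in U_i}\xi_j(t).
$$
\begin{dfn}
We refer to $\xi(t)$ as the {\em growth process} and to $u_i(t)$ as the {\em potential} of site $i$.
\end{dfn}

The model was introduced by Shcherbakov and Volkov~\cite{SV} as a multilayer version of cooperative sequential adsorption~\cite{Evans}. They asked when the profile stays flat, and studied three systems on a ring:
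\begin{itemize}
\item[{\bf (A1)}] $U_i=\{i\}$;
\item[{\bf (A2)}] $U_i=\{i,i+1\}$;
\item[{\bf (A3)}] $U_i=\{i-1,i,i+1\}$.
\end{itemize}
For $\beta<1$ they proved stability in case (A1) and in case (A2) with three sites, and instability in case (A3) with $N\ge3$. For $\beta>1$ all three are unstable. The limit $\beta\to0$ is treated in~\cite{SVq}. Localisation under attractive interaction on cycles and on arbitrary graphs is proved in~\cite{CMSV,MS}; see also the survey~\cite{Sh}. Each of these results needs an argument fitted to the system at hand, and one would like a criterion of stability valid for all systems. We show that no effective criterion exists.

The closest earlier results concern other models. Gamarnik~\cite{G} proved that stability is undecidable for random walks in an orthant, where the jumps may be prescribed separately on every face. Gamarnik and Katz~\cite{GK1,GK2} treated priority queueing networks and the Skorokhod problem, started from a given state. Blondel et al.~\cite{B} treated piecewise affine maps, and Baeumer and Kresin~\cite{BK} Hawkes processes with signed weights. For general probabilistic programs, finiteness of the mean running time is $\Sigma^0_2$-complete by Kaminski and Katoen~\cite{KK}. The growth process leaves little room for programming. It is specified by a matrix of zeros and ones, one formula gives its transitions at all states, and every site can always receive the next particle.

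\subsection{Stability}

The differences $\zeta_i(t)=\xi_i(t)-\xi_{N+1}(t)$, $i\le N$, form an irreducible Markov chain $\zeta(t)$ on $\Z^N$ when all the sets $U_i$ have the same size, as they will in our constructions. In general the same is true of the pair $(\zeta(t),\xi_{N+1}(t))$ without irreducibility, and we consider only systems with neighbourhoods of equal size.
\begin{dfn}
Following~\cite{SV}, we call the growth {\em stable} when $\zeta(t)$ is ergodic (positive recurrent), and {\em unstable} when it is not.
\end{dfn}

If $\beta<1$, a particle nearly always lands at a site whose potential is close to the smallest one. Most of the paper is a deterministic study of such sequences of landings. We make them run a program on counters. The value $n$ of a counter is stored as the fraction $2^{-n}$ of a scale, and the scale is multiplied by $16$ at every step.

There are three obstacles. First, stability involves all initial states, and all heights must level out when the program stops, including those of auxiliary sites. Second, the only available weights are $0$ and $1$. Third, the stored fraction $0$ represents an infinite counter, which could keep a terminating program running for ever. It is here that randomness is essential. Two sites with the same potential generate a random walk, and the program is stopped if a stored quantity is smaller than this walk. This removes the infinite counters and leaves the finite ones intact.

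Several ingredients are borrowed. Coding counters by powers of a fraction is standard for piecewise affine maps~\cite{B}. Making a machine restart itself from arbitrary configurations goes back to Hooper~\cite{H}. Our clock is a spiral like the one in~\cite[Theorem~2]{SV}. The function used in Lemma~\ref{tour} comes from best response dynamics~\cite{HS}. That noise can stabilise a system with a divergent fluid path was shown for reflected Brownian motion by Bramson~\cite{Br}.

\subsection{Results}

\begin{thm}\label{main}
There is an algorithm that takes a Turing machine enumerating a set $\mathcal W$ and returns a system of neighbourhoods such that, for every $\beta\in(0,1)$, the growth is stable if and only if $\mathcal W$ is finite. For each rational $\beta\in(0,1)$, the set of stable systems is $\Sigma^0_2$-complete.
\end{thm}

The problem remains undecidable if null recurrence is excluded in advance.

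\begin{thm}\label{gap}
There is an algorithm that takes a Turing machine and returns two systems $\mathcal U$ and $\mathcal U'$ such that the following holds for every $\beta\in(0,1)$.
\begin{itemize}
\item[(1)] If the machine halts, $\zeta$ is ergodic for $\mathcal U$ and transient for $\mathcal U'$.
\item[(2)] If it does not halt, $\zeta$ is transient for $\mathcal U$ and ergodic for $\mathcal U'$.
\end{itemize}
\end{thm}

Hence every sound method whose proofs can be checked by a computer fails on some stable system and on some transient one. This applies to any class of Lyapunov functions whose drift conditions can be verified algorithmically. Theorem~\ref{main} also gives, for example, a system that is unstable if and only if there are infinitely many twin primes. The neighbourhoods we construct are neither translation invariant nor of short range, and we do not know whether stability is decidable when $U_i=i+U$ on a ring.

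Both theorems follow from a statement about running times.

\begin{dfn}
A {\em counter program} acts on configurations $n\in\Z_+^d$. For each possible zero set $Z=\{i:n_i=0\}$ it either halts or makes an update. An update simultaneously replaces every $n_i$ by a prescribed one of the values $0$, $1$, $n_j$, $n_j+1$ or, if $j\notin Z$, $n_j-1$. We write $L(n)\le\infty$ for the number of updates made starting from $n$, and $\|n\|=\max_in_i$.
\end{dfn}

\begin{thm}\label{sim}
There is an algorithm that takes a counter program and returns a system of neighbourhoods of equal size such that the following holds for every $\beta\in(0,1)$.
\begin{itemize}
\item[(1)] If $L(n)\le C(1+\|n\|)$ for some $C$ and all $n$, then $\zeta$ is ergodic.
\item[(2)] If $L(n)\ge2^{9\|n\|}$ for infinitely many $n$, then $\zeta$ is not ergodic.
\item[(3)] If $L(n)=\infty$ for some $n$, then $\zeta$ is transient.
\end{itemize}
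\end{thm}

The standard facts used in the proofs are listed in Section~\ref{crit}.

\section{Proofs}

\subsection{Proof of Theorems~\ref{main} and~\ref{gap}}

Let $\mathcal M$ be a Minsky counter machine that never stops and whose control states are coloured red or green. Let $G$ be the set of $T\ge0$ such that $\mathcal M$ is in a green state $T$ steps after its start.

We build a counter program from the counters of $\mathcal M$, one flag for each control state, and two further counters $f$ and $b$. The program halts unless exactly one flag is non-zero. That flag names the control state. Then:
\begin{itemize}
\item if $f>0$, it makes one step of $\mathcal M$, setting the flags to $0$ or $1$, and decreases $f$;
\item if $f=0$ and the state is red, it halts;
\item if $f=0$ and the state is green, it restores the initial configuration of $\mathcal M$ and replaces both $f$ and $b$ by $T=b+1$. We say that epoch $T$ begins.
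\end{itemize}
Epoch $T$ takes at most $T+1$ updates, and it is followed by epoch $T+1$ if and only if $T\in G$. From any $n$, within $\|n\|+1$ updates the program halts or begins an epoch $T\le\|n\|+1$. At the beginning of epoch $T$ the configuration has norm $T$. So part (1) of Theorem~\ref{sim} applies if $G$ is finite. Part (2) applies if $G$ contains all integers in $[T,T+2^{9T}]$ for infinitely many $T$. Part (3) applies if $G$ is cofinite.

For Theorem~\ref{gap}, let $\mathcal M$ simulate the given machine and stay in one final state once it halts. Colour the final state red and the others green to obtain $\mathcal U$. Exchange the colours to obtain $\mathcal U'$.

For Theorem~\ref{main}, let $\mathcal M$ enumerate $\mathcal W$ in red states, keeping an upper bound on the number of steps it has made. When it finds a new element, at time $T$ say, it makes a computation lasting more than $2^{9T}$ steps in green states, and then resumes. Part (1) applies if $\mathcal W$ is finite, and part (2) otherwise. Since finiteness of $\mathcal W$ is $\Sigma_2^0$-complete, stability is $\Sigma^0_2$-hard.

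Conversely, let $\tau$ be the return time of $\zeta$ to the origin. For rational $\beta$, the number $\E\min(\tau,t)$ is rational and computable. Stability means that there is a $C$ with $\E\min(\tau,t)\le C$ for all $t$, which is a $\Sigma_2^0$ statement. \Cox

\subsection{Proof of Theorem~\ref{sim}}

Fix the program. We may assume that some $Z$ is non-halting, since otherwise (A1) will do. Constants $C$, $c$ and those in $O(\cdot)$ depend only on the program unless stated otherwise. For a vector $x$ we write $|x|=\sum_jx_j$ and $\osc x=\max_j x_j-\min_j x_j$.

The construction has three stages: a list of rules, a weight matrix, and finally the neighbourhoods.

\subsubsection{Greedy paths}

A {\em path} is a function $x(t)$ with non-decreasing Lipschitz coordinates. Coordinate $j$ {\em acts} at time $t$ if $t$ is in the support of the measure $dx_j$. Given functions $v_j(t)$, the path is {\em $\delta$-greedy for $v$} if $v_j\le\min_iv_i+\delta$ whenever $j$ acts. It is $\delta$-greedy for a matrix $A$ if this holds with $v=Ax$. These notions are preserved by changes of time.

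\begin{lemma}\label{level}
Let $x$ have $m$ coordinates, let $v_j=x_j+h_j$ with $h_j$ Lipschitz, and put $W=\max_j v_j-|v|/m$. Then $W\le\osc v\le mW$. At almost every time at which $W>\delta$ and the $\delta$-greedy condition holds,
$$
\dot W\le-|\dot x|/m+2\max_j|\dot h_j|.
$$
\end{lemma}
\Proof The first claim is elementary. If $W>\delta$, no coordinate with maximal $v_j$ acts. \Cox

For odd $q$, let $\Gamma$ be a block diagonal matrix with blocks of order $q$. In each block, row $i$ has ones in the positions $i,i+1,\dots,i+(q-1)/2$ modulo $q$, and zeros elsewhere.

\begin{lemma}\label{tour}
There is $C=C(\Gamma)$ such that every path $\xi$ that is $\delta$-greedy for $\Gamma$ satisfies $\osc\xi(t)\le C(\osc\xi(0)+\delta)$ for all $t$. Moreover, $\osc\xi(t)\le C\delta$ as soon as $|\xi(t)-\xi(0)|\ge C\osc\xi(0)$.
\end{lemma}
\Proof Assume $|\dot\xi|=1$, and let $m$ be the order of $\Gamma$. All row and column sums of $\Gamma$ are equal. Each block plus its transpose is the identity plus the all-ones matrix, so $y^\top\Gamma y\ge\frac12\sum y_i^2$.

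First let $\delta=0$ and $u=\Gamma\xi$. At almost every time, each $i$ with $\dot\xi_i>0$ has $u_i=\min u$ and $\dot u_i=\frac d{dt}\min u$. Hence $\frac d{dt}\min u=\dot\xi^\top\Gamma\dot\xi$. With $y_i=\dot\xi_i-1/m$ this gives
$$
\frac d{dt}\big(|u|/m-\min u\big)=-y^\top\Gamma y.
$$
If $u$ is not constant, some $\dot\xi_i$ vanishes and the right side is at most $-1/(2m^2)$. As $\Gamma$ is invertible, there is a $T$ such that $\osc\xi(0)\le1$ implies $\osc\xi(T)=0$.

A uniform limit of $\delta$-greedy paths with $\delta\to0$ is $0$-greedy. By compactness there is $\delta_0>0$ such that $\osc\xi(0)\le1$ implies $\osc\xi(T)\le1/2$ for all $\delta_0$-greedy paths. By scaling, a bound $\osc\xi\le R$ with $R\ge\delta/\delta_0$ is halved in time $TR$, and $\osc\xi\le(1+T)R$ in between. Iterating proves the lemma. \Cox

\subsubsection{Rules that run the program}

The {\em registers} are three {\em markers} $p_k\in\R$ and the coordinates of three {\em banks} $B^k\in\R^d$, where $k$ is taken modulo $3$. Put
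$$
\rho_k=p_k-p_{k-1},\qquad g_k=\rho_k-16\rho_{k-1},\qquad X^k_i=B_i^k-p_{k-1}.
$$
We code a configuration $n$ by $w_i=2^{-n_i}$. For a non-halting $Z$ the update becomes an affine map $F_Z$, each coordinate of which is $1$, $1/2$, $w_j$, $w_j/2$ or $2w_j$. Define the {\em target} $T_Z^k\in\R^d$ by
$$
(T^k_Z)_i=p_{k-1}+16\rho_{k-1}F_Z(X^{k-1}/\rho_{k-1})_i .
$$
It is a linear function of the registers.

For every $k$ and every non-halting $Z$ there are {\em writing rules} $(k,Z,i)$, $1\le i\le d$, and a {\em marker rule} $(k,Z)$. These are the {\em live rules of phase $k$}. A writing rule has one count. A marker rule $E$ has two counts, whose difference is denoted by $D_E$. The register $B_i^k$ is the sum over $Z$ of the counts of the rules $(k,Z,i)$, and $p_k$ is the sum of all counts of the rules $(k,Z)$.

In the space of counts, let $\mathcal R_{k,Z}$ be the cone defined by
\begin{itemize}
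\item[(R1)] $g_k\le0\le g_{k-1}$;
\item[(R2)] $p_{k-1}\le2\rho_{k-1}$;
\item[(R3)] $0.9\rho_{k-1}\le X^{k-1}_i\le1.1\rho_{k-1}$ for $i\in Z$, and $X_i^{k-1}\le0.6\rho_{k-1}$ for $i\notin Z$;
\item[(R4)] $\pm D_E\le X_i^{k-1}$ for all marker rules $E$ and all $i$.
\end{itemize}
The conditions of rule $(k,Z,i)$ are (R1)--(R4) and $B_i^k\le(T_Z^k)_i$. Those of rule $(k,Z)$ are (R1)--(R4) and $B^k\ge T_Z^k$ coordinatewise.

The closure of the complement of $\bigcup\mathcal R_{k,Z}$ is a union of closed chambers of the arrangement of the hyperplanes in (R1)--(R4). To each of these chambers we assign a {\em void rule}. Its conditions are the inequalities of the chamber, and it has one count, which enters no condition.

Let $a$ be the vector of all counts. Write the conditions of a rule $E$ as $f_{E,i}(a)\le0$ with linear forms $f_{E,i}$, and add the form $f_{E,0}=0$. Put $\varphi_E=\max_if_{E,i}\ge0$. By construction $\min_E\varphi_E=0$ everywhere.

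A {\em $\delta$-run} is a path $a(t)\ge0$ in which a count of $E$ acts only when $\varphi_E\le\delta$. In a $\delta$-run, by (R3),
\begin{equation}\label{bank}
\text{a writing rule acts only when its register is at most }C(\max_kp_k+\delta).
\end{equation}

A time $\sigma$ is a {\em checkpoint} of phase $k$ if $p_k\ge p_{k-1}$ and $\varphi_E\le\delta$ for a marker rule $E=(k,Z)$. Its {\em size} is $R=\rho_{k-1}(\sigma)$ and its {\em data} is $X=X^{k-1}(\sigma)$. If $R/\delta$ is large, then (R3) determines $Z$. The checkpoint is {\em clean} if $B_i^{k+1}\le p_k$ and $|B_i^k-(T_Z^k)_i|\le C_0\delta$ for all $i$, where $C_0$ is the constant in the next lemma.

\begin{lemma}\label{round}
There are $C_0$ and $C_1$ such that the following holds in every $\delta$-run. Let $\sigma$ be a checkpoint of phase $k$ and size $R\ge C_1\delta$. Let $\sigma'$ be the first later time at which $p_{k+1}=p_k$.
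\begin{itemize}
\item[(a)] From $\sigma$ up to $\sigma'$, no rule of phase $k-1$ acts, $g_{k+1}\le-R$, $B^k=B^k(\sigma)+O(\delta)$, and no register is raised above $CR$.
\item[(b)] At these times $p_{k+1}-p_{k+1}(\sigma)\le(g_k+\delta)^+$. Also $\rho_k=16R+O(\delta)$ whenever $g_k\ge-\delta$.
\item[(c)] If $\sigma'$ exists, it is a checkpoint of phase $k+1$ and size $R'=16R+O(\delta)$. Whenever a marker rule acts in $[\sigma,\sigma']$, the vector in its condition (R4) is within $O(\delta)$ of the data $X$ at $\sigma$ or of the data $X'$ at $\sigma'$.
\item[(d)] At $\sigma'$ we have $B^{k+2}_i\le p_{k+1}$ for all $i$. If $B^{k+1}_i\le p_k$ for all $i$ at $\sigma$, then $\sigma'$ is clean. If $\sigma$ is clean, then $X'=16RF_Z(X/R)+O(\delta)$.
\end{itemize}
\end{lemma}
\Proof By (R1), rules of phase $k-1$ need $g_{k+1}\ge-\delta$, rules of phase $k$ need $g_k\le\delta$, and rules of phase $k+1$ need $g_k\ge-\delta$.

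Consider the times from $\sigma$ to $\sigma'$ before any rule of phase $k-1$ acts. At these times $p_{k-1}$ is constant and $\rho_k\ge0\ge\rho_{k+1}$. Moreover
$$
g_k=p_k+16p_{k+1}-17p_{k-1}
$$
is non-decreasing, which gives the first claim in (b). Since $\rho_{k-1}\le R$, we have $\rho_k\le16R+\delta$.

While $p_{k+1}$ has not moved, $\rho_{k-1}=R$ and $g_{k+1}\le\rho_{k+1}\le-R$. From the first time at which $g_k\ge-\delta$, we have $\rho_k\ge16R-\delta$ and so $g_{k+1}\le-16\rho_k\le-R$. Thus no rule of phase $k-1$ can act up to $\sigma'$, and (b) is proved. The bound on the registers follows from (R2) and~\eqref{bank}.

Rules of phase $k$ act only while $p_{k+1}$ has grown by at most $2\delta$. At such times $\rho_{k-1}$, $X^{k-1}$ and $T_Z^k$ are within $O(\delta)$ of their values at $\sigma$. By (R3) the acting rule has the same $Z$. Since $B^k\ge T_Z^k-\delta$ at $\sigma$, the bank $B^k$ grows by $O(\delta)$. This completes (a).

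The marker $p_{k+1}$ acts at $\sigma'$, so $\sigma'$ is a checkpoint. Whenever a rule of phase $k+1$ acts, $p_k$, $\rho_k$ and $X^k$ are within $O(\delta)$ of their values at $\sigma'$. This gives (c). It also shows that all these rules have the same set $Z'$, and the same target up to $O(\delta)$.

By (R4) the coordinates of this target are at least $p_k-O(\delta)$. So if $B^{k+1}_i\le p_k$ at $\sigma$, then $B^{k+1}\le T^{k+1}_{Z'}+O(\delta)$ at $\sigma'$. The reverse bound is a condition of the marker rule. These two bounds fix $C_0$. Next, $B^{k+2}=B^{k-1}$ has not changed, so (R3) at $\sigma$ gives
$$
B_i^{k+2}\le p_{k-1}+0.1R+\delta\le p_{k+1}(\sigma').
$$
The last claim in (d) follows from (a). \Cox

Suppose that $\sigma$ is clean and that $\underline X=\min_iX_i$ is at least a large multiple of $\delta$. Since $\underline X\le1.1R+\delta$, parts (c) and (d) give
\begin{equation}\label{step}
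\underline X'\ge6\underline X,\qquad X_i'/R'=F_Z(X/R)_i\,\big(1+O(\delta/\underline X)\big).
\end{equation}

\begin{lemma}\label{stop}
Assume the hypothesis of part (1) of Theorem~\ref{sim}, and let $\delta$ be large. Consider a $\delta$-run from $a=0$. Suppose that, for every marker rule $E$, the quantity $|D_E|$ reaches $\delta^{3/2}$ before the total count of $E$ exceeds $\delta^8$. Then the total count of the live rules never exceeds $\delta^C$.
\end{lemma}
\Proof Let $C_2$ be a large constant. If $\max_kp_k$ never reaches $C_2\delta$, we are done by~\eqref{bank}. Otherwise the first time it does so is a checkpoint $\sigma_0$. By (R1) and (R2) its size $R_0$ lies between $C_1\delta$ and $C_2\delta$.

Lemma~\ref{round} gives successive checkpoints $\sigma_j$ with sizes $15^jR_0\le R_j\le17^jR_0$. They are clean for $j\ge2$. If $\sigma_J$ is the last one, the live count stays below $CR_J$. So it is enough to show that there are $O(\log\delta)$ checkpoints.

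Suppose that some $R_j$ is at least $\delta^9$, and let $J_1=O(\log\delta)$ be the first such index. By time $\sigma_{J_1}$ some marker rule $E$ has count greater than $\delta^8$. Hence $|D_E|=\delta^{3/2}$ at an earlier time at which $E$ acts. This time comes after $\sigma_2$, because all live counts are $O(\delta)$ until then. By (R4) and Lemma~\ref{round}(c), we have $\underline X\ge\delta^{3/2}/2$ at a checkpoint $\sigma_j$ with $2\le j\le J_1$.

At this checkpoint write $X_i/R_j=\mu_i2^{-n_i}$ with $3/4<\mu_i\le3/2$ and $n_i$ an integer. Then $0\le n_i\le C\log\delta$. By~\eqref{step}, the relative errors at all later checkpoints add up to $O(\delta^{-1/2})$.

We claim that the later checkpoints follow the program started from $n$, with factors $\mu_i\in[0.7,1.6]$. Indeed, for such factors $n_i=0$ gives $X_i/R\ge0.7$, while $n_i\ge1$ gives $X_i/R\le0.8$. So by (R3) the set $Z$ at the checkpoint is the true zero set, and~\eqref{step} performs the true update. Each of these sets $Z$ is non-halting. Therefore at most $L(n)=O(\log\delta)$ checkpoints remain. \Cox

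\subsubsection{From rules to a weight matrix}

We now define a matrix $A$ whose indices we call {\em types}. The types are split into three blocks: the machine, the buffer and the switch.

The {\em machine} has an {\em action type} for each count and a {\em gate type} $(E,i)$ for each form $f_{E,i}$. Let $m$ be the number of these types and $z$ the vector of their counts, so that $a$ is a part of $z$. Let $\lambda$ be the largest absolute value of a coefficient of the forms $f_{E,i}$. Put
$$
H_E=\sum_iz_{E,i}-\lambda|a|,\qquad e_E=H_E-\varphi_E,\qquad \nu=1+2\lambda\cdot\#\{\text{rules}\}.
$$
Define the matrix $A_0$ by
$$
(A_0z)_j=\begin{cases}H_E&\text{if $j$ is an action type of $E$},\\ 2(H_E-f_{E,i}(a))&\text{if $j=(E,i)$ is a gate type.}\end{cases}
$$

\begin{lemma}\label{gate}
Let $z\ge0$ be $\delta$-greedy for $A_0$, with $|e_E|\le\delta$ for all $E$ initially. Then these bounds hold at all times, $a$ is a $3\delta$-run, and $|z|\le\nu|a|+O(\delta)$.
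\end{lemma}
\Proof Let $e^-=\min_E e_E$ and $e^+=\max_E e_E$. The least potential of a gate of $E$ is $2e_E$. An action type of $E$ has potential $\varphi_E+e_E$, and $\varphi_E=0$ for some $E$. So the least potential overall is at most $\min(2e^-,e^+)$.

A gate of $E$ raises $e_E$ and changes no other error. An action raises no error, by the choice of $\lambda$. If an action type acts, then $e^-\le2e^-+\delta$, so $e^-$ cannot fall below $-\delta$. If a gate of $E$ acts, then $2e_E\le e^++\delta$, so $e^+$ cannot rise above $\delta$.

When an action type of $E$ acts, $\varphi_E\le e^++\delta-e_E\le3\delta$. Finally, $\sum_iz_{E,i}=\lambda|a|+\varphi_E+e_E\le2\lambda|a|+\delta$. \Cox

The machine by itself does not level out its counts. This is the task of the other two blocks. The {\em buffer} consists of a {\em sink} with count $y_0$ and of one {\em corrector}, with count $y_j$, for each machine type $j$. The {\em switch} has three types with counts $P$, $Q$, $S$.

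Let $r$ be $2\nu$ times the total count of the live rules. Choose a rational $\eta>0$ such that the entries of $\eta(A_0-I)$ are at most $1/(20(m+1))$ in absolute value. Put $M=144m(m+1)$ and $\eps=1/(4\nu M)$. Assign linear forms to the types as follows:
\begin{align*}
\text{machine:}\quad&v_j=(A_0z)_j+y_j/\eta;\\
\text{buffer:}\quad&v'_j=y_j+\eta\big((A_0z)_j-z_j\big),\qquad v_0'=y_0-2P;\\
\text{switch:}\quad&v_P=\alpha:=Q-S/M+\eps(P-r),\qquad v_Q=0,\qquad v_S=\gamma:=P-Q.
\end{align*}
Note that
\begin{equation}\label{cancel}
v_j=z_j+v_j'/\eta .
\end{equation}
Thus the machine levels out whenever the buffer is level. On the other hand, while $P$ acts, the sink takes all the particles of the buffer, and the machine follows $A_0$.

In each block choose a reference type and subtract its form from all forms of the block. Call the resulting forms $\tilde v_j$. Let $K$ be $1000$ times the largest absolute value of their coefficients. Write $x$ for the vector of counts of all types and $x(b)$ for the total count of block $b$. Define $A$ by
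$$
(Ax)_j=Kx(b)+\tilde v_j(x)\qquad\text{for $j$ in block $b$}.
$$

\begin{lemma}\label{kernel}
The vectors $x$ for which $Ax$ is constant are the multiples of a positive rational vector $\pi$, and $\pi$ is constant on the machine.
\end{lemma}
\Proof The vector $Ax$ is constant if and only if the block totals are equal and the forms agree within each block. By~\eqref{cancel}, $z$ is then constant. The equations $\alpha=\gamma=0$ and the block total determine $P$, $Q$ and $S$. The buffer equations then determine $y$.

Take all block totals equal to $1$. Then $0\le\eps r\le1/(2M)$, which gives $0<P=Q\le3/(2M)$ and $S>0$. The common value of the buffer forms is at least $0.8/(m+1)$, so all $y_j$ are positive. \Cox

Put $\phi_b=\min_{j\in b}\tilde v_j/K$. This function has Lipschitz constant $1/1000$ in the $\ell^1$ norm. If $x$ is $\delta$-greedy for $A$, then each block is $\delta$-greedy for its own forms. Also, the three block totals are $\delta/K$-greedy for $x(b)+\phi_b$. Let $W_0$ be the corresponding function from Lemma~\ref{level}. If $|\dot x|=3$, that lemma gives
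\begin{equation}\label{sched}
\dot W_0\le-1/2\qquad\text{almost everywhere on }\{W_0>\delta/K\}.
\end{equation}

\begin{lemma}\label{return}
Assume the hypothesis of part (1) of Theorem~\ref{sim}. There is a $C$ with the following property. Let $R\ge C$ and $1\le\delta\le R$. Let $x$ be $\delta$-greedy for $A$ on $[0,R^C]$, with $|\dot x|=3$ and $\osc Ax(0)\le R$. Suppose that
\begin{itemize}
\item[(T)] if no corrector acts during an interval, and the total count of a marker rule $E$ grows by at least $R^7$ in it, then $D_E$ has oscillation at least $R^2$ over that interval.
\end{itemize}
Then $\osc Ax(t)\le C\delta$ for some $t\le R^C$.
\end{lemma}
\Proof All forms change at a bounded rate, so the differences between them are $O(R+t)$ at time $t$.

{\em Step 1: clocks.} By~\eqref{sched}, from time $CR$ on we have $x(b)=\theta_b+O(\delta)$. Here $\theta_b=|x|/3+\bar\phi-\phi_b$, and $\bar\phi$ is the mean of the $\phi_b$. Note that $|\dot\theta_b-1|\le0.1$.

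Replace the coordinates of block $b$ at time $t$ by their values at a time at which $x(b)=\theta_b(t)$. The two times differ by $O(\delta)$. So the new path is within $O(\delta)$ of the old one, and each block is $O(\delta)$-greedy for its forms. Property (T) holds with $2R^7$ and $R^2/2$. Each block now has speed in $[0.9,1.1]$, and $0\le\eps\dot r\le1/M$. We work with the new path and write $\delta$ for the new error.

{\em Step 2: the switch.} We show that, from time $CR$ on,
\begin{equation}\label{lower}
\gamma\ge-\delta,\qquad \Psi:=\alpha+\gamma\ge-3\delta.
\end{equation}
While $\gamma<-\delta$, type $Q$ does not act, so $\gamma$ does not decrease and $\dot\alpha-\dot\gamma\le-0.9/M$. Once $\alpha<\gamma-\delta$, type $S$ does not act either, and $\dot\gamma\ge0.9$. This proves the first bound. Next,
\begin{equation}\label{psi}
\dot\Psi=(1+\eps)\dot P-\dot S/M-\eps\dot r\ge\dot P-3/M.
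\end{equation}
If $\gamma\ge-\delta$ and $\Psi<-3\delta$, then $\alpha<\min(0,\gamma)-\delta$. So only $P$ acts in the switch, and $\dot\Psi\ge1/2$. This proves the second bound.

{\em Step 3: the buffer and the machine.} Let $W_1$ be the function of Lemma~\ref{level} for the buffer forms, and let $W_2=\max_jz_j-|z|/m$. On $\{W_1>\delta\}$ we have
$$
\dot W_1\le-0.7/(m+1)+4\dot P.
$$
Always $\dot W_2\le1.1$. At times when $W_1\le\delta$, identity~\eqref{cancel} shows that $z$ satisfies the $C_3\delta$-greedy condition for the forms $z_j$, where $C_3=1+(m+1)/\eta$. At those times $\dot W_2\le-0.9/m$ if $W_2>C_3\delta$. Hence the function
$$
V=(W_2-C_3\delta)^++3(m+1)(W_1-\delta)^+
$$
satisfies $\dot V\le-1/(2m)+12(m+1)\dot P$ almost everywhere on $\{V>0\}$.

By~\eqref{lower}, \eqref{psi} and the choice of $M$, the function $V-12(m+1)(\Psi+3\delta)$ has derivative at most $-1/(4m)$ wherever it is positive. So there is $t_1\le CR$ after which both~\eqref{lower} and
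\begin{equation}\label{dom}
V\le12(m+1)(\Psi+3\delta)
\end{equation}
hold.

{\em Step 4: $\gamma\le\delta$ at some time $t_2\in[t_1,R^C]$.} As long as $\gamma>\delta$, type $S$ does not act. If also $\alpha>\delta$ at some time $t$, then only $Q$ acts in the switch. Then $\alpha$ increases and $\gamma$ falls to $\delta$ within time $C(R+t)$.

It therefore suffices to bound the length of an interval $[t_1,t_3]$ on which $\gamma>\delta$ and $\alpha\le\delta$. Let $\Delta$ denote increments from $t_1$ within this interval. The bound on $\alpha$ gives $\Delta Q+\eps\Delta P\le\eps\Delta r+CR$. Consequently
\begin{equation}\label{duty}
\Delta Q\le\Delta t/M+CR,\qquad\Delta P\ge0.8\Delta t-CR,\qquad\Delta r\ge0.8\Delta t-CR.
\end{equation}
It follows that $\Delta v_0'\le-0.5\Delta t+CR$, while $\Delta v_j'\ge-0.1\Delta t$ for each corrector. So no corrector acts in $[t_4,t_3]$, for some $t_4\le CR$.

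On this interval put $\hat z=z-z(t_4)$. The machine forms equal $(A_0\hat z)_j+v_j(t_4)$, so $\hat z$ is $CR$-greedy for $A_0$ and starts from $0$. By Lemma~\ref{gate} its action counts form a $CR$-run. Property (T) supplies the hypothesis of Lemma~\ref{stop} for this run. Hence $\Delta r\le R^C$, and~\eqref{duty} gives $t_3\le R^C$, with a larger $C$.

{\em Step 5: conclusion.} After $t_2$, type $P$ does not act as long as $\alpha>\delta$. Meanwhile $|\gamma|\le\delta$ by~\eqref{lower}, so $Q$ grows by at most $2\delta$. The rest of the action of the switch goes to $S$. Thus $\alpha\le\delta$ is reached within time $C(R+t_2)$.

At that moment $\alpha$, $\gamma$ and $V$ are $O(\delta)$, by~\eqref{lower} and~\eqref{dom}. By~\eqref{cancel} the forms of every block agree up to $O(\delta)$. The same is then true for the original path, and its three block minima agree up to $O(\delta)$ by~\eqref{sched}. \Cox

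\subsubsection{From weights to neighbourhoods}

Scale $\pi$ to be an integer vector, and let $\hat A$ be a positive multiple of $A$ with integer entries. Choose an odd $q$ so large that all the numbers
$$
\kappa_{jk}=\frac{q+1}2+\pi_k(\hat A_{jk}-\hat A_{kk})
$$
lie in $[0,q]$. Each type $k$ is given an ordered class $\mathcal C_k$ of $q\pi_k$ sites. Within $\mathcal C_k$ the neighbourhoods are given by the rows of $\Gamma$, with $\pi_k$ blocks. For $j\ne k$, the neighbours in $\mathcal C_k$ of any site of $\mathcal C_j$ are the first $\kappa_{jk}$ sites of $\mathcal C_k$.

This defines the system, and every step of the construction is effective. We have $i\in U_i$. All neighbourhoods have the same size, because $\hat A\pi$ is constant.

Let $x_k$ be the number of particles in $\mathcal C_k$, and let $\omega$ be the largest oscillation of $\xi$ over a single class. We interpolate $\xi$ linearly between integer times. The system has the following properties.
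\begin{itemize}
\item[(N1)] A site of $\mathcal C_j$ has potential
$$
\sum_k\frac{\kappa_{jk}x_k}{q\pi_k}+O(\omega)=\frac{(\hat Ax)_j}q+(\text{a term independent of }j)+O(\omega).
$$
So if $\xi$ is $\delta$-greedy for the potentials and $\omega\le\delta'$, then $x$ is $C(\delta+\delta')$-greedy for $A$.
\item[(N2)] All sites of a class have the same neighbours outside it. So if $\xi$ is $\delta$-greedy, Lemma~\ref{tour} applies to every class.
\item[(N3)] By Lemma~\ref{kernel}, $\osc\xi$ and $\omega+\osc Ax$ are within constant factors of each other.
\item[(N4)] Let $j,j'$ be the two action types of a marker rule $E$. Call the first sites of $\mathcal C_j$ and $\mathcal C_{j'}$ the {\em twins} of $E$. Rows $j$ and $j'$ of $A$ differ only in two corrector columns. The first site of any class has the first $(q+1)/2$ sites as its neighbours in that class. Hence the twins have the same neighbours outside the corrector classes.

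Therefore, as long as no corrector site receives a particle, the difference of the heights of the twins, observed at its jumps, is a random walk with i.i.d.\ steps $\pm1$. The walk is symmetric if all corrector sites have height $0$. Up to $O(\omega)$, the quantities $D_E$ and the total count of $E$ equal $q\pi_j$ times the difference and the sum of the two heights.
\end{itemize}
Finally, at any step the probability of choosing a site whose potential exceeds the minimum by more than $\delta$ is at most $(N+1)\beta^\delta$.

\subsubsection{Proof of part (1) of Theorem~\ref{sim}}

Let $R=\osc\xi(0)$ be large, depending on $\beta$. Put $T=R^{b-1}$, where the integer $b$ is sufficiently large compared with the constant in Lemma~\ref{return}. Consider the event that, up to time $T$, both of the following hold.
\begin{itemize}
\item[(i)] Every particle lands at a site whose potential is within $\sqrt R-1$ of the minimum.
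\item[(ii)] In every interval in which no corrector site receives a particle and a pair of twins receives at least $R^6$ particles, the difference of their heights has oscillation at least $R^{5/2}$.
\end{itemize}
Whatever its bias, the walk in (N4) moves by $R^{5/2}$ within $3R^5$ steps with probability at least $1/2$. A union bound over starting times shows that the event fails with probability at most
\begin{equation}\label{bad}
CT\big(\beta^{\sqrt R-1}+2^{-R/4}\big).
\end{equation}

On this event $\xi$ is $\sqrt R$-greedy. By (N2) we have $\omega\le CR$, and by (N1) the path $x$ is $CR$-greedy for $A$. By (ii) and (N4), property (T) holds with $R$ replaced by any fixed multiple of $R$.

Apply Lemma~\ref{return} from time $C_4R$, where $C_4$ is a large constant. We obtain a later time $t'\le R^C$ with $\osc Ax(t')\le CR$, and this last constant does not depend on $C_4$. By Lemma~\ref{kernel}, $x(t')-x(0)$ is within $CR$ of a multiple of $\pi$. So every class has received at least $(cC_4-C)R$ particles by time $t'$. For large $C_4$, Lemma~\ref{tour} gives $\omega\le C\sqrt R$ from $t'$ on.

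After $t'$ the path $x$ is therefore $C\sqrt R$-greedy. A second application of Lemma~\ref{return}, together with (N3), gives an integer time before $T$ at which $\osc\xi\le C\sqrt R\le R/2$.

Let $\tau$ be the first time at which $\osc\xi\le R/2$, or $T$ if that comes earlier. Always $\osc\xi(\tau)\le R+T$, and~\eqref{bad} decays faster than any power of $R$. Hence
$$
\E\big[(\osc\xi(\tau))^b+\tau\big]\le 2^{-b}R^b+o(1)+R^{b-1}\le R^b
$$
for large $R$. By Theorem~\ref{foster}, $\zeta$ is ergodic. \Cox

\subsubsection{Proof of parts (2) and (3) of Theorem~\ref{sim}}

\begin{lemma}\label{long}
Let $L(n)\ge2$, and let $R_0\ge16^{\|n\|+2}$ exceed a constant that depends on the program and on $\beta$. Then there is a configuration $\xi^0$ with $\min_i\xi_i^0=0$ and $|\xi^0|\le CR_0$ having the following property. Starting from $\xi^0$, with probability at least $1/2$ the chain $\zeta$ does not visit the origin before time $15^{L(n)-1}$.
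\end{lemma}
\Proof Let $n^{(j)}$ be the configuration after $j$ updates, and let $Z$ be the zero set of $n$. Choose action counts with all $D_E=0$, with no void counts, and with
$$
p_1=0,\quad p_2=R_0,\quad p_0=2R_0,\qquad B_i^2=R_02^{-n_i},\quad B^0=T_Z^0,\quad B^1=0.
$$
Choose the gate counts so that all $e_E=0$. Put $P=y_0=|z|$, and let $Q$, $S$ and all corrector counts be zero. Spread each count evenly over its class, rounding down. This defines $\xi^0$. The rounding causes errors of order $1$, so time $0$ is a clean checkpoint for $\delta=R_0^{1/4}$.

By a union bound and Hoeffding's maximal inequality, with probability at least $1/2$ the following two statements hold for all $t$.
\begin{itemize}
\item The $t$-th particle lands at a site whose potential is within $(R_0+t)^{1/5}$ of the minimum.
\item Until a corrector site receives a particle, the heights of each pair of twins differ by at most $(R_0+t)^{0.55}$.
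\end{itemize}
We work on this event. By (N1) and (N2), on $[0,t]$ the path $x$ is $\delta(t)$-greedy for $A$, with $\delta(t)=C(R_0+t)^{1/5}$.

Let $t^*$ be the first time at which $Q$, $S$, a corrector or a void rule acts. The profile is not flat up to $t^*$, since the class of $Q$ is empty and that of $P$ is not. So it suffices to prove that $t^*\ge15^{L(n)-1}$.

{\em Only a void rule can act first.} Up to $t^*$, Lemma~\ref{gate} applies and gives $r\ge2|z|-C\delta(t)$. By~\eqref{sched}, $W_0\le\max(W_0(0),\delta(t)/K)$. Since $|\phi_b|\le|x|/1000$ and the block totals are initially equal up to $O(1)$, the totals $P$, $y_0$ and $|z|$ differ by at most $|x|/100$. Therefore
$$
v_P\le-\eps|z|/2,\qquad v_Q=0,\qquad v_S>0,\qquad v_0'\le-|z|/2,\qquad v_j'\ge-|z|/10.
$$
As $|z|\ge c(R_0+t)$ is much larger than $\delta(t)$, neither $Q$, nor $S$, nor a corrector acts at $t^*$. We also obtain $R_0+t\le C|a|$ for $t\le t^*$.

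{\em The program is followed.} We show by induction that for each $j\le L(n)-1$ there is a checkpoint $\sigma_j\le t^*$ with the following properties. It is clean for $\delta=R_j^{1/4}$, where $R_j$ is its size. If $k$ is its phase and $X$ its data, then
$$
R_j=16^jR_0(1+o(1)),\qquad X_i/R_j=2^{-n_i^{(j)}}(1+o(1)),\qquad p_{k-1}\le1.5R_j.
$$
Here $o(1)$ tends to $0$ as $R_0\to\infty$, uniformly in $j$ and $n$. Since $n_i^{(j)}\le\|n\|+j$, these relations imply $\underline X\ge R_j^{3/4}$.

Suppose that the claim holds for some $j\le L(n)-2$. Write $R=R_j$, and let $Z$ and $Z'$ be the zero sets of $n^{(j)}$ and $n^{(j+1)}$. Both are non-halting. At times $t\le t^*$ with $R_0+t\le R^{1.1}$, the action counts form an $R^{1/4}$-run and $|D_E|\le\mu:=R^{2/3}$. By Lemma~\ref{round}(a) we have $|a|\le CR$ until the next checkpoint. So $R_0+t\le CR$, and the restriction on $t$ is never reached.

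Let $t\le t^*$ lie between $\sigma_j$ and the next checkpoint, and let $a'$ be any point within distance $\mu$ of $a(t)$. We use Lemma~\ref{round}(a) and (b).
\begin{itemize}
\item If $g_k(a')\le0$, then $p_{k+1}$ has grown by $O(\mu)$ since $\sigma_j$. At $a'$ we have $\rho_{k-1}=R+O(\mu)$, $X^{k-1}=X+O(\mu)$ and $g_{k-1}\ge R-O(\mu)$. As $\mu=o(\underline X)$, it follows that $a'\in\mathcal R_{k,Z}$.
\item If $g_k(a')>0$, then at $a'$ we have $\rho_k=16R+O(\mu)$, $X^k=16RF_Z(X/R)+O(\mu)$, $g_{k+1}<0$ and $p_k\le1.5\rho_k$. It follows that $a'\in\mathcal R_{k+1,Z'}$.
\end{itemize}
Thus $a(t)$ is at distance at least $\mu$ from the cone of every void rule $E$. By Theorem~\ref{hoff}, $\varphi_E\ge c\mu>R^{1/4}$, and no void rule acts at time $t$.

So the next checkpoint is reached before $t^*$. It is clean by Lemma~\ref{round}(d). By Lemma~\ref{round}(c) and~\eqref{step}, the new relative errors are $O(R_j^{-1/2})$. Their sum over $j$ is $o(1)$, which completes the induction.

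By the checkpoint $\sigma_j$, $j\ge1$, one marker has grown by at least $15^j$. Hence $t^*\ge15^{L(n)-1}$. \Cox

If $L(n)=\infty$ for some $n$, Lemma~\ref{long} gives a state from which $\zeta$ avoids the origin for ever with positive probability. This proves part (3).

For part (2), take $n$ with $\|n\|$ large and $L(n)\ge2^{9\|n\|}$, and put $R_0=16^{\|n\|+2}$. The configuration $\xi^0$ can be built from the empty one in at most $CR_0$ steps. One site stays empty, so $\zeta$ does not return to the origin on the way. Each step has probability at least $\beta^{CR_0}/(N+1)$. Hence the mean return time to the origin is at least
$$
\tfrac12\exp\big(-C'2^{8\|n\|}\big)\,15^{2^{9\|n\|}-1},
$$
where $C'$ depends on $\beta$ and on the program. This bound tends to infinity with $\|n\|$, so $\zeta$ is not ergodic. \Cox

\section{Criteria}\label{crit}

The first statement is the version of Foster's criterion with random times; compare~\cite[Section~2.2]{FMM}. It holds because repeated use of the inequality bounds the mean hitting time of $F$ by $f$.

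\begin{thm}\label{foster}
Let $\zeta$ be an irreducible Markov chain on a countable set, with finitely many possible jumps from each state. Suppose that there are a function $f\ge0$ and a finite set $F$ with the following property: for every starting state $\zeta(0)\notin F$ there is a bounded stopping time $\tau\ge1$ such that $\E[f(\zeta(\tau))+\tau]\le f(\zeta(0))$. Then $\zeta$ is ergodic.
\end{thm}

\begin{thm}[Hoffman~\cite{Hof}]\label{hoff}
For finitely many linear forms $f_i$ there is a constant $C$ such that the distance from any point $a$ to the cone $\{f_i\le0\text{ for all }i\}$ is at most $C\max_if_i(a)^+$.
\end{thm}

We also used three classical facts. By the gambler's ruin formula, a walk with i.i.d.\ steps $\pm1$ needs mean time at most $h^2$ to move an integer distance $h$, whatever its bias. Counter machines simulate Turing machines effectively~\cite{Min}. The set of machines that enumerate a finite set is $\Sigma^0_2$-complete~\cite[Chapter~IV]{So}.

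\end{document}
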